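# A short proof that chordal bipartite graphs have unbounded boxicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandran, Francis and Mathew proved that chordal bipartite graphs have unbounded boxicity. We give a short proof directly from the definitions. For each pair $1\le i<j\le n$, join a new vertex to the numbers $1,\dots,i-1$ and $j$. The resulting graph is chordal bipartite and has boxicity at least $\log_4 n$.

## 1. Introduction

A *box* in $\mathbb R^d$ is a product of $d$ closed bounded intervals. The *boxicity* $\operatorname{box}(G)$ of a graph $G$ is the least $d\ge1$ such that $G$ is the intersection graph of boxes in $\mathbb R^d$. A bipartite graph is *chordal bipartite* if it has no induced cycle of length at least 6.

Otachi, Okamoto and Yamazaki [7] conjectured that chordal bipartite graphs have boxicity at most 2. Chandran, Francis and Mathew [1] disproved this by showing that **for every positive integer $t$, some chordal bipartite graph has boxicity greater than $t$.**

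### Previous proofs

The proof in [1] has three stages.

1. Bipartite powers of trees are shown to be chordal bipartite, using two characterization theorems involving strongly chordal graphs.
2. Turning both sides of a bipartite graph into cliques is shown to at most double its boxicity.
3. An induction using the Helly property eliminates one dimension at a time.

The example with boxicity greater than $t$ has $4t((2t)!+1)+1$ vertices, which gives boxicity $\Omega(\log N/\log\log N)$ on $N$ vertices. The same authors use a related induction for leaf powers in [2].

The theorem also follows by counting. Spinrad [8] proved that there are $2^{\Theta(N\log^2N)}$ labelled chordal bipartite graphs on $N$ vertices. At most $(2N)^{2dN}$ labelled graphs on $N$ vertices have boxicity at most $d$, since all endpoints can be taken in $\{1,\dots,2N\}$. Hence some chordal bipartite graph has boxicity $\Omega(\log N)$. (See [5] for recent separations of graph classes by this method.) This deduction is short, but the work lies in Spinrad's enumeration theorem, and it identifies no particular graph.

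### What is new

Let $H_n$ be the following bipartite graph. One side consists of the *numbers* $1,\dots,n$. The other side has a vertex $b_{ij}$ for each pair $1\le i<j\le n$, with neighbourhood
$$N(b_{ij})=\{1,\dots,i-1\}\cup\{j\}.$$

**Theorem 1.** *The graph $H_n$ is chordal bipartite, and $\operatorname{box}(H_n)\ge\log_4 n$. In particular, $\operatorname{box}(H_{4^t+1})>t$ for every positive integer $t$.*

The contribution is this example and its proof, which to our knowledge are new. The proof uses no induction, auxiliary graph, enumeration or cited result. Its only count is that a set of size $2d$ has $4^d$ subsets.

The graph $H_n$ has $N=n(n+1)/2\le n^2$ vertices, so its boxicity is at least $\frac14\log_2N$. This improves the growth rate in [1], and attains with an explicit graph the order of magnitude given by counting.

Two ideas in the proof are classical. Treating $d$ axes as $2d$ directions underlies the link between boxicity and Ferrers dimension (see [3]), and stage 2 above. Assigning distinct sets to $1,\dots,n$ is the standard way to bound from below the chromatic number of the shift graphs of Erdős and Hajnal [4]. See [6] for the use of shift graphs in dimension theory. The graph $H_n$ itself is an induced subgraph of a tree power of the kind used in [1], as the appendix shows.

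## 2. Proof of Theorem 1

**$H_n$ is chordal bipartite.** Suppose $C$ is an induced cycle of length at least 6, and let $x$ be the smallest number on $C$. The cycle has at least three vertices on the other side, and only two of them are adjacent to $x$. So some $b_{ij}$ on $C$ is not adjacent to $x$, which forces $x\ge i$. Then none of $1,\dots,i-1$ lies on $C$, so $j$ is the only possible neighbour of $b_{ij}$ on $C$. This is a contradiction.

**The boxicity bound.** Represent $H_n$ by boxes in $\mathbb R^d$. Call the $2d$ functions $\pm z_1,\dots,\pm z_d$ on $\mathbb R^d$ *directions*. For a direction $f$, let $u_f(x)$ be the maximum of $f$ on the box of $x$. For each number $x$, let $R(x)$ be the set of directions in which $x$ sets a record low:
$$R(x)=\{f:\ u_f(x)<u_f(y)\text{ for all numbers }y<x\}.$$

Let $i<j$. The boxes of $i$ and $b_{ij}$ are disjoint, so their projections on some axis are disjoint. Thus there is a direction $f$ with $f>u_f(i)$ on the whole box of $b_{ij}$. That box meets the boxes of $1,\dots,i-1$ and $j$, so
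$$u_f(i)<u_f(y)\qquad\text{for all }y\in\{1,\dots,i-1\}\cup\{j\}.$$
Hence $f\in R(i)$ and $f\notin R(j)$.

So $R(1),\dots,R(n)$ are distinct subsets of a set of size $2d$, and $n\le4^d$. ∎

## Appendix. The statements about tree powers

The proof of the main theorem is complete. This appendix shows that the two results of [1] about tree powers also have short direct proofs.

For a tree $T$ and an odd positive integer $k$, the *bipartite power* $T^{[k]}$ joins two vertices of $T$ when their distance is odd and at most $k$.

**Proposition 2** ([1]). *The graph $T^{[k]}$ is chordal bipartite.*

*Proof.* Root $T$. Write $|y|$ for the depth of $y$ and $y\wedge z$ for the least common ancestor of $y$ and $z$, so that
$$\operatorname{dist}(y,z)=|y|+|z|-2|y\wedge z|.$$
The parity of the depth gives a bipartition of $T^{[k]}$.

Consider a cycle of length at least 6 in $T^{[k]}$. Following the choice of a deepest vertex in [1], let $x$ be a deepest vertex of the cycle. Orient the cycle so that it has consecutive vertices $u,x,w,v$ with $|u|\le|w|$. Since also $|v|\le|x|$, each of the three edges $yz\in\{ux,xw,wv\}$ satisfies
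$$|u|+|v|\le|y|+|z|.$$

Choose the edge $yz$ among these three with $|y\wedge z|$ smallest. Then $y\wedge z$ is a common ancestor of all four vertices, so $|u\wedge v|\ge|y\wedge z|$. Therefore $\operatorname{dist}(u,v)\le\operatorname{dist}(y,z)\le k$. As $u$ and $v$ lie on opposite sides, $uv$ is a chord. ∎

Now let $T$ consist of paths of length $2m$, called *legs*, that share only their first vertex, the root. Put $k=2m-1$. For $1\le i\le m$, let $a(p,i)$ and $b(p,i)$ be the vertices on leg $p$ at depths $2i-1$ and $2(m+1-i)$, respectively. For $p\ne q$, the distance between $a(p,i)$ and $b(q,j)$ is $k+2(i-j+1)$. Hence, in $T^{[k]}$,
$$a(p,i)\text{ is adjacent to }b(q,j)\iff p=q\ \text{ or }\ i<j. \tag{1}$$

With $n$ legs and $m=n$, the map $x\mapsto a(x,x)$, $b_{ij}\mapsto b(j,i)$ embeds $H_n$ as an induced subgraph of $T^{[k]}$. So Theorem 1 already shows that bipartite powers of trees have unbounded boxicity.

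The particular tree in [1] has $m!+1$ legs. Records also give the bound proved there for that tree.

**Proposition 3** ([1]). *If $T$ has more than $m!$ legs, then $\operatorname{box}(T^{[k]})>m/2=(k+1)/4$.*

*Proof.* Suppose there is a representation in $\mathbb R^d$ with $2d\le m$, and define $u_f$ as in Section 2. For a leg $p$ and $1\le i\le m+1$, put
$$R(p,i)=\Big\{f:\ \min_{1\le j\le m}u_f(a(p,j))<u_f(a(r,h))\text{ for all legs }r\text{ and all }h<i\Big\}.$$
For each $p$, these sets form a nonincreasing chain. It starts with all $2d$ directions at $i=1$ and ends with $\varnothing$ at $i=m+1$.

Let $p\ne q$ and $i\le m$. By (1), the boxes of $a(p,i)$ and $b(q,i)$ are disjoint. So some direction $f$ exceeds $u_f(a(p,i))$ on the whole box of $b(q,i)$. That box meets the box of every $a(r,h)$ with $h<i$, and of every $a(q,j)$. Hence
$$f\in R(p,i)\setminus R(q,i+1)\qquad\text{and}\qquad u_f(a(p,i))<u_f(a(q,i)). \tag{2}$$

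There are $(2d)!\le m!$ maximal chains of sets of directions. So the chains of two distinct legs $p,q$ lie in a common maximal chain. By (2), both
$$R(p,1)\supsetneq R(q,2)\supsetneq R(p,3)\supsetneq\cdots\qquad\text{and}\qquad R(q,1)\supsetneq R(p,2)\supsetneq R(q,3)\supsetneq\cdots$$
descend strictly, in $m$ steps, from a set of size $2d\le m$ to $\varnothing$. Each step therefore removes exactly one direction.

Thus $R(p,m)$ and $R(q,m)$ are singletons in a common chain, so both equal some $\{f\}$. Applying (2) with $i=m$ in both orders gives
$$u_f(a(p,m))<u_f(a(q,m))<u_f(a(p,m)),$$
a contradiction. ∎

## References

[1] L. S. Chandran, M. C. Francis and R. Mathew, Chordal bipartite graphs with high boxicity, *Graphs and Combinatorics* 27 (2011), 353–362. arXiv:0906.0541.

[2] L. S. Chandran, M. C. Francis and R. Mathew, Boxicity of leaf powers, *Graphs and Combinatorics* 27 (2011), 61–72. arXiv:0902.3551.

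[3] S. Chatterjee and S. Ghosh, Ferrers dimension and boxicity, arXiv:0811.1882 (2008).

[4] P. Erdős and A. Hajnal, On chromatic number of infinite graphs, in *Theory of Graphs (Proc. Colloq., Tihany, 1966)*, Academic Press, 1968, 83–98.

[5] Z. Feng, H. Fernau, P. Fleischmann, P. Kindermann and S. C. Sacher, Determining factorial speed fast, arXiv:2602.24064 (2026).

[6] Z. Füredi, P. Hajnal, V. Rödl and W. T. Trotter, Interval orders and shift graphs, in *Sets, Graphs and Numbers*, Colloq. Math. Soc. János Bolyai 60 (1991), 297–313.

[7] Y. Otachi, Y. Okamoto and K. Yamazaki, Relationships between the class of unit grid intersection graphs and other classes of bipartite graphs, *Discrete Applied Mathematics* 155 (2007), 2383–2390.

[8] J. P. Spinrad, Nonredundant 1's in Γ-free matrices, *SIAM Journal on Discrete Mathematics* 8 (1995), 251–257.
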